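\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zm}{\mathbb Z_{\max}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newcommand{\Pos}{\mathtt{Pos}}
\newcommand{\JSR}{\mathtt{JSR}}
\newcommand{\UR}{\mathtt{UR}}
\newcommand{\ins}[1]{\mathtt{#1}}
\newcommand{\lt}[1]{\mathsf{#1}}
\DeclareMathOperator{\urk}{urk}

\begin{document}

\title{Comparison of max-plus automata:\\
a short proof of undecidability with twelve states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daviaud, Guillon and Merlet showed that one cannot decide whether a max-plus
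automaton computes a nonnegative function, even with two letters and weights
$\pm1$, or with six letters and $553$ states. We give a short proof of this
theorem, in which $12$ states are enough. It assumes only the undecidability of
halting for two-counter machines. The program of the machine is stored in the
weights, and is executed by six guarded assignments, one for each letter. We
then recover the uncomputability of the joint spectral radius and of the
ultimate rank of tropical matrices, in smaller dimension, and extend it to pairs
of matrices.
\end{abstract}

\section{Introduction}

A max-plus automaton is a nondeterministic finite automaton with an integer on
each transition. It evaluates a word by adding these integers along each
accepting run and keeping the largest sum. Its value is therefore negative
exactly when all these sums are negative, which makes it a device for checking
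many inequalities at once. In this paper, we use this observation to simplify
the proof of the main theorem of Daviaud, Guillon and Merlet~\cite{DGM}.

\paragraph*{Comparison of max-plus automata}
The undecidability of comparison is due to Krob~\cite{Krob}, who derived it from
Hilbert's tenth problem. Simpler reductions, from two-counter machines, were
found by Colcombet~\cite{Colcombet} and by Almagor, Boker and
Kupferman~\cite{ABK}. A particularly economical version is given, for cost
register automata, by Almagor, Cadilhac, Mazowiecki and
P\'erez~\cite[Section~4]{ACMP}: each counter is stored together with its
opposite, and a further register records whether a test has failed. In these
reductions, the automaton grows with the simulated machine.

\paragraph*{Bounding the number of states}
Gaubert and Katz~\cite{GK} observed that Krob's argument works with some fixed
number of states. The bound of $553$ states on six letters is proved
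in~\cite{DGM}, and we know of no later improvement. That proof starts from
Ivanov's universal two-counter machine with $268$ states~\cite{Ivanov} and
writes its configurations in unary. Separate automata check the shape of the
word, the control flow, the increments, the decrements and the input, and some
of their states are then merged. In the other direction, Oka~\cite{Oka} recently
proved that comparison is decidable for two states.

Our proof (Theorem~\ref{t:main}) has two steps. First, we write an arbitrary
program as the digits of one integer, and run it with six guarded assignments on
five registers, with no control state. Second, we check the guards by the method
of~\cite{ABK,ACMP}. This takes two states per register, one for the constant $0$
and one sink, so $12$ in all. Interpreting a program stored as a number is of
course the classical idea behind universal machines (see~\cite{Minsky}). The
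point is that a max-plus automaton can copy a register, add any constant to it
or compare it with any constant in a single transition, and that with these
operations the interpreter takes six lines. Ivanov's machine is then not needed,
and a single rule replaces the separate checks. The statement on weights $\pm1$
follows from the same automaton by recoding the letters.

\paragraph*{Consequences for tropical matrices}
In~\cite{DGM}, the main theorem is carried over to automata in which every state
is initial and final, then to the joint spectral radius and to the ultimate
rank. We include proofs of these consequences, following the same ideas
(Theorems~\ref{t:if}, \ref{t:jsr} and~\ref{t:ur}). The dimensions $554$ and
$1109$ become $12$ and $25$. One more encoding settles the case of two matrices,
which is left open in the conclusion of the arXiv version of~\cite{DGM}.

\paragraph*{Organisation of the paper}
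Section~\ref{s:def} fixes the notation. The results on automata are stated in
Section~\ref{s:comp} and applied to matrices in Section~\ref{s:jsr}.
Section~\ref{s:enc} contains the construction. The whole proof of
Theorem~\ref{t:main} consists of that section and Lemma~\ref{l:unit}.

\section{Definitions and notation}
\label{s:def}

\subsection{Tropical matrices}

Matrices have their entries in $\Zm=\Z\cup\{-\infty\}$ and are multiplied by the
rule $(MN)_{i,j}=\max_k(M_{i,k}+N_{k,j})$. We write $\norm M$ for the largest
entry of $M$, so that $\norm{MN}\le\norm M+\norm N$.

The graph of a square matrix $M$ has an edge $i\to j$ of weight $M_{i,j}$ for
each finite entry. The \emph{spectral radius} $\rho(M)$ is the largest mean
weight of a cycle, or $-\infty$ if there is no cycle. Classically,
$\rho(M)=\lim_h\frac1h\norm{M^h}$. The cycles of mean weight $\rho(M)$ form the
\emph{critical graph} of $M$.

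\subsection{Max-plus automata}

A \emph{max-plus automaton} $\A$ over a finite alphabet $\Sigma$ has finitely
many states, some initial and some final, and transitions
$q\xrightarrow{\sigma:c}q'$ with $\sigma\in\Sigma$ and $c\in\Z$, at most one for
each triple $(q,\sigma,q')$. The weight of a run is the sum of the integers $c$
along it. A run is \emph{accepting} if it leads from an initial state to a final
one. For $w\in\Sigma^+$, the value $\val\A(w)$ is the largest weight of an
accepting run on $w$, or $-\infty$ if there is none. We write $\val\A\ge0$ when
all these values are nonnegative.

Let $\mu(\sigma)$ be the matrix of the weights of the transitions labelled by
$\sigma$, and extend $\mu$ to a morphism on $\Sigma^*$. Then
$\val\A(w)=I\mu(w)F$, where the row $I$ and the column $F$ have entry $0$ at the
initial and final states respectively, and $-\infty$ elsewhere. If every state
is initial and final, this reads $\val\A(w)=\norm{\mu(w)}$.

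\section{Undecidability of comparison}
\label{s:comp}

As in~\cite{DGM}, $\Pos^k(S)$ is the problem of deciding whether $\val\A\ge0$,
for an automaton $\A$ with $k$ letters and weights in $S$, and $\Pos^k_d(S)$ is
its restriction to $d$ states. This amounts to comparing $\A$ with the one-state
automaton that computes~$0$.

\subsection{Bounded weights or bounded number of states}

\begin{theorem}
\label{t:main}
Neither $\Pos^2(\{-1,1\})$ nor $\Pos^6_{12}(\Zm)$ is decidable.
\end{theorem}

Isolated states do not affect $\val\A$, so $12$ can be replaced by any larger
number. The value $553$ gives \cite[Theorem~1]{DGM}. The automaton with $12$
states is built in Section~\ref{s:enc}. The following routine encoding derives
the first statement from the second.

\begin{lemma}
\label{l:unit}
From a max-plus automaton $\A$, one can compute an automaton $\A'$ over
$\{a,b\}$, with weights in $\{-1,1\}$, such that $\val\A\ge0$ if and only if
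$\val{\A'}\ge0$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ so large that the weights of $\A$ lie in $[-K,K]$ and there is a
surjection $\pi:\{a,b\}^{2K}\to\Sigma$. Keep the states of $\A$, with their
initial and final status. For each transition $q\xrightarrow{\sigma:c}q'$ and
each $u\in\pi^{-1}(\sigma)$, join $q$ to $q'$ by a path labelled by $u$, with
$K+c$ weights $1$ and $K-c$ weights $-1$. The inner states of this path are new,
and neither initial nor final. Add a disjoint cycle of length $2K$ whose edges
read both letters with weight $1$. One of its states is initial, and its final
states are the $2K-1$ others.

If $2K$ does not divide $|w|$, the cycle ensures that $\val{\A'}(w)>0$.
Otherwise, the cycle does not accept $w$, and cutting $w$ into blocks
$u_1,\dots,u_m$ of length $2K$ gives
$\val{\A'}(w)=2\val\A(\pi(u_1)\cdots\pi(u_m))$. As $\pi$ is onto, the lemma
follows.
\end{proof}

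\subsection{All states initial and final}

The next lemma is the separator construction of \cite[Lemma~1]{DGM}, in a case
where no new state is required.

\begin{lemma}
\label{l:star}
Suppose that some state of $\A$ is both initial and final. Let $\A'$ be obtained
by adding a letter $\star$ with $\mu(\star)=FI$ and making every state initial
and final. Then $\val\A\ge0$ if and only if $\val{\A'}\ge0$.
\end{lemma}

\begin{proof}
Assume that $\val\A\ge0$. Since $IF=0$, we have $I\mu(u)F\ge0$ for all
$u\in\Sigma^*$. Hence, for $w=w_0\star\cdots\star w_m$ with $w_i\in\Sigma^*$,
\[
\norm{\mu(w)}\ge I\mu(w)F=\sum_{i=0}^m I\mu(w_i)F\ge0.
\]
Conversely, $\val\A(w)=\norm{FI\mu(w)FI}=\val{\A'}({\star}w{\star})$ for all
$w\in\Sigma^+$.
\end{proof}

To return to two letters, we let one letter select a matrix and the other apply
it. This is a familiar device for matrix products (see for instance~\cite{BT}).
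Here, applying a matrix also resets the selector, so that its unknown starting
position affects only the first factor.

\begin{lemma}
\label{l:two}
Let $\A$ have $k$ letters, weights in $S$ and $d$ states, all initial and final.
One can compute an automaton $\A'$ with two letters, weights in $S\cup\{0\}$ and
$kd$ states, all initial and final, such that $\val\A\ge0$ if and only if
$\val{\A'}\ge0$.
\end{lemma}

\begin{proof}
Index the matrices $M_t$ of the letters of $\A$ by $t\in\Z/k\Z$. The states of
$\A'$ are the pairs $(q,t)$, where $q$ is a state of $\A$. Its transitions are
$(q,t)\xrightarrow{b:0}(q,t+1)$, and $(q,t)\xrightarrow{a:c}(q',0)$ whenever
$c=(M_t)_{q,q'}$ is finite. Words without $a$ have value $0$, and for $m\ge1$,
\[
\val{\A'}(b^{i_1}a\,b^{i_2}a\cdots b^{i_m}a\,b^j)
=\max_t\norm{M_tM_{i_2}\cdots M_{i_m}}.
\]
Thus $\val\A\ge0$ implies $\val{\A'}\ge0$. Conversely, suppose that
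$P=M_{i_1}\cdots M_{i_m}$ satisfies $\norm P<0$. The value of
$a(b^{i_1}a\cdots b^{i_m}a)^h$ is at most $\max_t\norm{M_t}+h\norm P$, which is
negative for large $h$.
\end{proof}

\begin{theorem}
\label{t:if}
For automata in which every state is initial and final, none of the problems
$\Pos^3(\{-1,0,1\})$, $\Pos^7_{12}(\Zm)$, $\Pos^2(\{-1,0,1\})$ and
$\Pos^2_{84}(\Zm)$ is decidable.
\end{theorem}

\begin{proof}
The automata of Section~\ref{s:enc} have a state that is both initial and final,
and the construction of Lemma~\ref{l:unit} keeps it. Lemma~\ref{l:star}
therefore gives the first two statements, and Lemma~\ref{l:two} turns them into
the last two.
\end{proof}

\section{Uncomputability of the joint spectral radius and of the ultimate rank}
\label{s:jsr}

\subsection{Joint spectral radius}

We use the convention of~\cite{DGM}, where the \emph{joint spectral radius} of a
finite set $\Gamma$ of square matrices of the same size is the lower one:
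\[
\rho(\Gamma)=\inf\Bigl\{\tfrac1\ell\norm{M_1\cdots M_\ell}\Bigm|
\ell\ge1,\ M_1,\dots,M_\ell\in\Gamma\Bigr\}.
\]
Problem $\JSR^k(S)$ asks whether $\rho(\Gamma)\ge0$, where $\Gamma$ consists of
$k$ matrices with entries in $S$. A subscript fixes the dimension.

\begin{theorem}
\label{t:jsr}
Problem $\JSR^k(\{-\infty,-1,0,1\})$ is undecidable for $k=2,3$. So are
$\JSR^7_d(\Zm)$ for $d\ge12$ and $\JSR^2_d(\Zm)$ for $d\ge84$.
\end{theorem}

\begin{proof}
By definition, $\rho(\Gamma)\ge0$ means that $\norm P\ge0$ for every nonempty
product $P$ of matrices of $\Gamma$. This is the condition of
Theorem~\ref{t:if}. It is unaffected by adding rows and columns of $-\infty$.
\end{proof}

\subsection{Ultimate rank}

For each strongly connected component of the critical graph of $M$, take the
greatest common divisor of the lengths of its cycles. The sum of these numbers
is the \emph{ultimate rank} $\urk(M)$, and $\urk(\Gamma)$ is its minimum over
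the semigroup generated by $\Gamma$. Problems $\UR^k(S)$ and $\UR^k_d(S)$ ask
whether $\urk(\Gamma)=1$, with the same parameters as above.

\begin{theorem}
\label{t:ur}
Problem $\UR^k(\{-\infty,-1,0,1\})$ is undecidable for $k=2,3$. So are
$\UR^7_{2d+1}(\Zm)$ for $d\ge12$ and $\UR^2_{2d+1}(\Zm)$ for $d\ge84$.
\end{theorem}

\begin{proof}
We use the reduction of~\cite{DGM}. Let $\widehat M$ be the block diagonal
matrix with blocks $M$, $M$ and $(0)$, and $-\infty$ elsewhere. The map
$M\mapsto\widehat M$ preserves products. If $\rho(M)<0$, only the last loop of
$\widehat M$ is critical, and $\urk(\widehat M)=1$. If $\rho(M)\ge0$, both
copies of $M$ contain a critical cycle, and $\urk(\widehat M)\ge2$. Hence
$\{\widehat M\mid M\in\Gamma\}$ has ultimate rank $1$ if and only if $\rho(P)<0$
for some product $P$ of matrices of $\Gamma$. Now $\rho(P)<0$ if and only if
$\norm{P^h}<0$ for some $h\ge1$. The condition is thus equivalent to
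$\rho(\Gamma)<0$, and Theorem~\ref{t:jsr} applies.
\end{proof}

\section{Encoding of two-counter machines into twelve states}
\label{s:enc}

We now prove Theorem~\ref{t:main}.

\paragraph*{Two-counter machines}
Such a machine has two counters $x$ and $y$, which start at $0$, and finitely
many states, among them an initial state and a different, halting, state. Each
nonhalting state carries one command, acting on one counter. The command either
increments the counter and moves to a state $q$, or tests it. A test moves to a
state $q$ if the counter is zero, and otherwise decrements it and moves to a
state $q'$. It is undecidable whether a given machine reaches its halting
state~\cite{Minsky}. This is the only result that we assume.

We write the machine as a \emph{program} with lines $1,\dots,n$. Execution
starts at line $1$ and proceeds to the next line unless a jump occurs. A jump to
$0$ halts the program. There are three kinds of lines:
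\begin{itemize}
\item $\ins{INC}$ increments $x$;
\item $\ins{SWAP}$ exchanges $x$ and $y$;
\item $\ins{DEC}(g)$, where $0\le g\le n$, does nothing if $x=0$, and otherwise
decrements $x$ and jumps to $g$.
\end{itemize}
The two lines $\ins{INC};\ins{DEC}(g)$ form an unconditional jump, written
$\ins{GOTO}(g)$. Each nonhalting state of the machine becomes one of the
following blocks:
\[
\begin{array}{ll}
\text{increment of }x:&\ins{INC};\ \ins{GOTO}(q)\\
\text{increment of }y:&\ins{SWAP};\ \ins{INC};\ \ins{SWAP};\ \ins{GOTO}(q)\\
\text{test of }x:&\ins{DEC}(q');\ \ins{GOTO}(q)\\
\text{test of }y:&\ins{SWAP};\ \ins{DEC}(\ell);\ \ins{SWAP};\ \ins{GOTO}(q);\quad
\ell\colon\ins{SWAP};\ \ins{GOTO}(q').
\end{array}
\]
Here a state stands for the first line of its block, the halting state stands
for $0$, and the block of the initial state comes first. The program halts if
and only if the machine does, and it never runs past line $n$.

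\paragraph*{An interpreter with six letters}
Let $B=n+3$. Give line $i$ the code $e_i=g$ if it is $\ins{DEC}(g)$, $e_i=n+1$
if it is $\ins{INC}$, and $e_i=n+2$ if it is $\ins{SWAP}$. Put
\[
T_{n+1}=0,\qquad T_i=e_i+B\,T_{i+1}\quad(1\le i\le n),\qquad T=T_1.
\]
Thus the digits of $T_i$ in base $B$ are the codes of the lines $i,\dots,n$.

Besides $x$ and $y$, we use three integer registers: $r$ holds the unread part
of the program, $s$ receives the quotient of $r$ by $B$, and $p$ counts the
lines that remain to be skipped after a jump. The initial \emph{valuation} is
$(x,y,p,r,s)=(0,0,0,T,0)$. The alphabet $\Sigma$ consists of the six letters
below. The assignments of a row are simultaneous, and the other registers keep
their values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|ll}
\text{letter}&\text{guard}&\text{update}&\\ \hline
\lt{div} & r\ge B              & (r,s):=(r-B,s+1) &\\
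\lt{skip}& r<B,\ p>0           & (r,s):=(s,0),    & p:=p-1\\
\lt{inc} & r=n+1,\ p=0         & (r,s):=(s,0),    & x:=x+1\\
\lt{swap}& r=n+2,\ p=0         & (r,s):=(s,0),    & (x,y):=(y,x)\\
\lt{zero}& r\le n,\ p=0,\ x=0  & (r,s):=(s,0)     &\\
\lt{jump}& r\le n,\ p=0,\ x>0  & (r,s):=(T,0),    & (x,p):=(x-1,r-1)
\end{array}
\]
Every word $w=\sigma_1\cdots\sigma_m$ defines valuations
$v_0,\dots,v_m\in\Z^5$: $v_0$ is the initial one, and $v_j$ is obtained from
$v_{j-1}$ by the update of $\sigma_j$, whether or not the guard holds. We call
$w$ \emph{valid} if $v_{j-1}$ satisfies the guard of $\sigma_j$ for every $j$,
and \emph{halting} if it is valid and $p<0$ in $v_m$. A halting word is
necessarily nonempty.

\begin{lemma}
\label{l:interpreter}
The program halts if and only if there is a halting word.
\end{lemma}

\begin{proof}
The guards are pairwise incompatible, so the valid words are the prefixes of a
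single sequence of letters, which we follow. From $(x,y,p,T_i,0)$, with
$1\le i\le n$, the letter $\lt{div}$ is applied exactly $T_{i+1}$ times and
leads to $(x,y,p,e_i,T_{i+1})$. The next letter is then as follows.
\begin{enumerate}
\item If $p>0$, it is $\lt{skip}$, which leads to $(x,y,p-1,T_{i+1},0)$.
\item If $p=0$ and line $i$, executed on the counters $(x,y)$, does not jump, it
is $\lt{inc}$, $\lt{swap}$ or $\lt{zero}$, according to this line. It leads to
$(x',y',0,T_{i+1},0)$, where $(x',y')$ are the counters after the line.
\item If $p=0$ and line $i$ jumps to $g$, it is $\lt{jump}$, which leads to
$(x-1,y,g-1,T_1,0)$. If $g=0$, then $p$ is now negative. Otherwise, $g-1$ rounds
of case~1 lead to $(x-1,y,0,T_g,0)$.
\end{enumerate}
Represent the program at line $i$, with counters $(x,y)$, by the valuation
$(x,y,0,T_i,0)$. Then $v_0$ represents its initial configuration, and by cases~2
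and~3 the sequence reproduces its execution step by step. The register $p$
becomes negative if and only if this execution jumps to $0$.
\end{proof}

\paragraph*{Checking the guards}
As in~\cite{ABK,ACMP}, we follow each register with both signs.

\begin{lemma}
\label{l:automaton}
From the program, one can compute a max-plus automaton $\A$ over $\Sigma$, with
$12$ states, such that $\val\A(w)<0$ if and only if $w$ is halting.
\end{lemma}

\begin{proof}
Consider the following set of eleven functions of the valuation, all of which
vanish at $v_0$:
\[
E=\{\,0,\ \pm x,\ \pm y,\ \pm p,\ \pm(r-T),\ \pm s\,\}.
\]
The states of $\A$ are the elements of $E$ and a sink $\bot$. The initial states
are those of $E$, and the final states are $p$ and $\bot$. Each letter $\sigma$
labels the loop $\bot\xrightarrow{\sigma:0}\bot$ and the following transitions.
\begin{itemize}
\item The update of $\sigma$ sets each register to a constant, or to a register
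plus a constant. So for each $f\in E$, there are $f'\in E$ and $c\in\Z$ such
that the value of $f$ after the update is always the value of $f'+c$ before it.
We put the transition $f'\xrightarrow{\sigma:c}f$.
\item Over the integers, the guard of $\sigma$ is a conjunction of inequalities
$f+c<0$ with $f\in E$ and $c\in\Z$, at most one for each $f$. For each of them,
we put the transition $f\xrightarrow{\sigma:c}\bot$.
\end{itemize}

Let $w=\sigma_1\cdots\sigma_m$. For each letter, a state $f\in E$ has exactly
one incoming transition, and it comes from $E$. By induction on $j$, exactly one
run on $\sigma_1\cdots\sigma_j$ leads from an initial state to $f$, and its
weight is $f(v_j)$. An accepting run on $w$ either ends in the state $p$, or
enters $\bot$ at some position $j$ and stays there. Therefore
\[
\val\A(w)=\max\Bigl(\{p(v_m)\}\cup\bigl\{f(v_{j-1})+c\bigm|
1\le j\le m,\ (f+c<0)\text{ in the guard of }\sigma_j\bigr\}\Bigr).
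\]
This maximum is negative exactly when $p(v_m)<0$ and all the guards are met.
\end{proof}

\begin{example}
Here are the transitions labelled by $\lt{jump}$. Its update gives loops of
weight $-1$ on $x$, of weight $1$ on $-x$, and of weight $0$ on $\pm y$ and $0$.
It also gives transitions of weight $0$ from the state $0$ to $\pm s$ and
$\pm(r-T)$, one of weight $T-1$ from $r-T$ to $p$, and one of weight $1-T$ from
$T-r$ to $-p$. Its guard gives transitions to $\bot$ from $r-T$, $p$, $-p$ and
$-x$, with respective weights $T-n-1$, $-1$, $-1$ and $0$. The last transition
is the loop on $\bot$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:interpreter} and~\ref{l:automaton} turn any two-counter machine
into an automaton $\A$, with six letters and $12$ states, such that $\val\A\ge0$
if and only if the machine does not halt. Hence $\Pos^6_{12}(\Zm)$ is
undecidable, and so is $\Pos^2(\{-1,1\})$ by Lemma~\ref{l:unit}.
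\end{proof}

\begin{remark}
It is pointed out in~\cite{DGM} that the automata built there are polynomially
ambiguous. Ours are linearly ambiguous: a guard has at most five inequalities,
so the automaton of Lemma~\ref{l:automaton} has at most $5|w|+1$ accepting runs
on $w$.
\end{remark}

\section{Conclusion and open questions}

Placing the program in the weights makes the number of states independent of the
simulated machine, and gives both parts of the theorem of Daviaud, Guillon and
Merlet from one construction. Together with Oka's result~\cite{Oka}, this leaves
open the decidability of $\val\A\ge0$ for automata with $3$ to $11$ states. We
chose the interpreter for the ease of its verification, and have no reason to
think that $12$ is optimal. One may also ask for the least dimension in which
$\rho(\Gamma)\ge0$ is undecidable for two matrices. By Theorem~\ref{t:jsr}, it
is at most $84$.

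\end{document}
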